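\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=1.3in,vmargin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Acap}{\cA_{\rm cap}}
\newcommand{\Arim}{\cA_{\rm rim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Embedded non-rotational CMC spheres]{Embedded non-rotational CMC spheres in $\SSS^n\times\RR$ and the Hopf problem in symmetric spaces}
\author{Claude}
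\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Abresch--Rosenberg classification of constant-mean-curvature spheres in $\SSS^2\times\RR$ fails in every higher dimension, even for embeddings. For each $n\geq3$ and every sufficiently large $h$, the product $\SSS^n\times\RR$ contains at least $c\log h$ pairwise noncongruent embedded $n$-spheres of mean curvature $h$, none of them rotational. The same lower bound holds in every simply connected symmetric space of dimension at least four with a compact factor. The spheres condense on a totally geodesic two-sphere. They are obtained by joining two Euclidean hypersurfaces that oscillate about the same cylinder. A turning-tangent argument matches their amplitudes, and a logarithmic phase shift matches their phases.
\end{abstract}
\maketitle

\section{Introduction}
Hopf proved that an immersed two-sphere of constant mean curvature (CMC) in $\RR^3$ is round \cite{Hopf}. Abresch and Rosenberg showed that CMC spheres in $\SSS^2\times\RR$ and $\HHH^2\times\RR$ are rotational \cite{AR}. Meeks, Mira, P\'erez and Ros then proved that, in any homogeneous three-manifold, a CMC sphere is determined up to congruence by its mean curvature \cite{MMPR}. In higher dimensions, Hsiang, Teng and Yu found non-round immersed CMC spheres in Euclidean spaces \cite{Hsiang,HTY}. By Alexandrov's theorem, these have self-intersections.

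The products $\SSS^n\times\RR$ and $\HHH^n\times\RR$ contain rotational CMC spheres for every $n$. Alencar, Batista and Rosenberg \cite{ABR} recently constructed a tensor $\mathscr S$ that extends the Abresch--Rosenberg tensor to all dimensions and whose vanishing characterizes these spheres. They proved that $\mathscr S$ vanishes on a closed CMC hypersurface under a pinching condition. For $n=2$ it is enough that the surface be a topological sphere. The Hopf problem in these products asks whether the topology still suffices when $n\geq3$.

In $\HHH^n\times\RR$, closed embedded CMC hypersurfaces are rotational by Alexandrov reflection \cite{HH}. We prove that in $\SSS^n\times\RR$ the answer is negative in every dimension $n\geq3$, even under the additional hypothesis of embeddedness.

\subsection*{The spherical product}
We write $A$ for the shape operator and $h=\operatorname{tr}A/n>0$ for the normalized mean curvature. An \emph{embedded sphere} in an $(n+1)$-manifold is a smooth embedded hypersurface diffeomorphic to $\SSS^n$.

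\begin{maintheorem}\label{main-product}
For every $n\geq3$ there are $h_0>1$ and $c>0$ with the following property. For every $h\geq h_0$, the product $\SSS^n\times\RR$ contains at least $c\log h$ pairwise noncongruent embedded spheres of constant mean curvature $h$, none of which is rotational.
\end{maintheorem}

The pinching thresholds in \cite{ABR} grow like $h^2$. Our examples show that this order cannot be improved by restricting to embedded spheres.

\begin{corollary}\label{tensor}
For $n\geq3$ and every large $h$ there is an embedded sphere of constant mean curvature $h$ in $\SSS^n\times\RR$ with $0<\sup|\mathscr S|\leq C(n)h^2$.
\end{corollary}

\subsection*{Symmetric spaces}
The same phenomenon occurs in a much larger class of homogeneous spaces.

\begin{maintheorem}\label{main-symmetric}
Let $M$ be a simply connected Riemannian symmetric space of dimension at least four with a nontrivial compact factor. There is $c>0$ such that, for every sufficiently large $h$, the space $M$ contains at least $c\log h$ pairwise noncongruent embedded spheres of constant mean curvature $h$.
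\end{maintheorem}

This applies, for example, to $\SSS^2\times\SSS^2$, $\SSS^2\times\HHH^2$, $\CC P^k$ with $k\geq2$, and $SU(k)$ with $k\geq3$. By \cite{MMPR}, the restriction on the dimension is necessary. Both theorems follow from one local statement.

\begin{maintheorem}\label{main-local}
Let $M$ be a Riemannian manifold of dimension $n+1\geq4$, and let $S\subset M$ be an embedded two-sphere of constant curvature. Assume that:
\begin{enumerate}
\item[(i)] $S$ is a component of the fixed-point set of an isometry $\sigma$ of $M$;
\item[(ii)] a one-parameter group $\varphi_\tau$ of isometries of $M$ commutes with $\sigma$ and acts on $S$ by nontrivial rotations.
\end{enumerate}
Then there are $c,C>0$ such that, for every sufficiently large $h$, the manifold $M$ contains at least $c\log h$ pairwise noncongruent embedded spheres of constant mean curvature $h$. Each of them bounds a ball, satisfies $|A|\leq Ch$, and has Hausdorff distance at most $C/h$ from $S$.
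\end{maintheorem}

\subsection*{The construction}
A thin tube about $S$ has almost constant mean curvature. If we remove the part over a small disc and close the tube along the boundary circle of the disc, we obtain an embedded sphere. After rescaling, both poles of $S$ are modeled on $O(2)\times O(n-1)$-invariant CMC hypersurfaces of $\RR^2\times\RR^{n-1}$. One model, the \emph{cap}, projects onto all of $\RR^2$. The other, the \emph{rim}, projects onto the complement of a disc. Both oscillate about the cylinder $\RR^2\times\SSS^{n-2}$, and the oscillations must agree at the equator of $S$.

The main difficulty is that the amplitudes are not explicit, and caps might always oscillate less than rims. Proposition \ref{overlap} excludes this in all dimensions, by combining Sturm comparison with a topological property of simple plane curves. The phases can then be matched for every large $h$. Indeed, on a two-dimensional base the squared amplitude decays like the inverse of the distance. The nonlinear correction to the frequency therefore accumulates a phase of order $\log h$.

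\subsection*{Scope and comparison with earlier work}
The Euclidean models belong to the family studied by Hsiang \cite{Hsiang} and by Hsiang and Huynh \cite{HHu}; we prove the properties that we need. Non-standard minimal and CMC hyperspheres in round spheres and in certain compact symmetric spaces have been obtained by reduction to an ordinary differential equation \cite{HsiangB,HHrank,Sterling}. In our setting that reduction is only approximate, and a partial differential equation has to be solved.

Mahmoudi, Mazzeo and Pacard \cite{MMP} constructed CMC tubes about nondegenerate minimal submanifolds for nonresonant values of $h$, and Bettiol and Piccione \cite{BP} found hypersurfaces bifurcating from homogeneous tubes. These are sphere bundles over the submanifold. Butscher and Mazzeo \cite{BM} constructed CMC spheres from chains of small spheres balanced by the gradient of the scalar curvature, which vanishes in a homogeneous space.

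Our constant $h_0$ is not explicit. We make no claim about small mean curvature in $\SSS^n\times\RR$, or about immersed spheres in $\HHH^n\times\RR$.

\textbf{Organization of the paper}. Section \ref{geometry} describes the geometry near $S$. Section \ref{profile} studies the profile equation and defines the amplitude, and Section \ref{overlap-section} compares caps with rims. Section \ref{perturbation} reduces the CMC equation to two scalar equations. Section \ref{proofs} solves them and proves the main theorems.

\section{Geometry and conventions}\label{geometry}
Let $M$, $S$, $\sigma$ and $\varphi_\tau$ be as in Theorem \ref{main-local}, and let $G$ be the group generated by $\sigma$ and the $\varphi_\tau$. We scale the metric $g_M$ so that $S$ has radius one, and put
\[
m=n-2\geq1,\quad \omega=\sqrt m,\quad \eps=\frac m{nh},\quad L=\frac\pi{2\eps},\quad \Lambda=\log\frac2\eps .
\]
We write $\cH=\operatorname{div}N$ for the unnormalized mean curvature, where $N$ is the outward normal. In the metric $\eps^{-2}g_M$ the equation to be solved is $\cH=m$.

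By (i), $S$ is totally geodesic and $d\sigma$ fixes no nonzero normal vector. The normal spaces have dimension $m+1$. \emph{A $\sigma$-invariant function on a sphere centered at the origin of a normal space is orthogonal to the linear functions}, because its first moment is fixed by $d\sigma$.

Let $\mathcal U=\{|v|<5\}$ in the normal bundle of $S$. Let $g_0$ be the connection metric on $\mathcal U$. It is Euclidean on the fibers, it is the lift of $\eps^{-2}g_S$ on the horizontal spaces of the normal connection, and these two distributions are orthogonal. Its local geometry is bounded uniformly as $\eps\to0$.

\begin{lemma}\label{metric}
For small $\eps$ there is a $G$-equivariant diffeomorphism of $\mathcal U$ onto the $5\eps$-neighborhood of $S$ such that the pullback $g$ of $\eps^{-2}g_M$ satisfies
\[
g=g_0+O(\eps^2),\qquad \cH_g=m+O(\eps^3)\quad\text{on }\{|v|=1\},
\]
in every $C^k$ norm defined by $g_0$.
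\end{lemma}
\begin{proof}
First use the map $v\mapsto\exp(\eps v)$. Since $S$ is totally geodesic, horizontal vectors correspond to Jacobi fields with zero initial derivative. Vertical vectors correspond to Jacobi fields with zero initial value. Hence, in a $g_0$-orthonormal frame adapted to the splitting, the coefficients of the pulled-back metric are smooth in $(\eps,v)$ and equal $\delta_{ij}+O(\eps^2)$.

The tube $\{|v|=1\}$ therefore has mean curvature $m+\eps^2e+O(\eps^3)$, where $e$ is a fixed smooth $G$-invariant function on the unit normal bundle. On each fiber, $e$ is orthogonal to the kernel of $\Delta_{\SSS^m}+m$. So $(\Delta_{\SSS^m}+m)u=e$ has a smooth $G$-invariant solution. Horizontal derivatives of $u$ are $O(\eps)$ in the metric $g_0$. Thus $\{|v|=1+\eps^2u\}$ has mean curvature $m+O(\eps^3)$. Finally, precompose with $v\mapsto(1+\eps^2\psi(|v|)u(v/|v|))v$, where $\psi$ is a cutoff supported near $1$ with $\psi(1)=1$.
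\end{proof}

Choose one of the two fixed points of the rotations of $S$ as north pole. For $v\in\mathcal U$, let $x\in[0,2L]$ be the rescaled distance from the foot point of $v$ to this pole, and let $y=|v|$. Put
\[
r(x)=\frac{\sin\eps x}{\eps},\qquad f=\frac{r'}r .
\]
For $g_0$, the gradients of $x$ and $y$ are orthonormal, $\Delta x=f$, and $\Delta y=m/y$.

Consider a curve in the $(x,y)$-plane with arclength $\varsigma$ and tangent $(\dot x,\dot y)=(\cos\theta,\sin\theta)$. Its preimage in $\mathcal U$ is a $G$-invariant hypersurface, of which the curve is the \emph{profile}. With respect to $g_0$, this hypersurface has unit normal $N=-\sin\theta\,\nabla x+\cos\theta\,\nabla y$, volume $2\pi|\SSS^m|\,ry^m\,d\varsigma$ over an element of the curve, and mean curvature
\begin{equation}\label{mean}
\cH_0=-\dot\theta-f\sin\theta+\frac{m\cos\theta}y .
\end{equation}
Parallel hypersurfaces have parallel profiles. Hence the potential of the Jacobi operator
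\[
J=\Delta+P,\qquad P=|A|^2+\operatorname{Ric}_{g_0}(N,N),
\]
depends only on $\varsigma$. On functions of $\varsigma$, the operator $-J$ is the linearization of \eqref{mean}. Translating the profile in the $y$-direction gives
\begin{equation}\label{translation}
J\cos\theta=\frac m{y^2}\cos\theta+\dot\cH_0\sin\theta .
\end{equation}

\section{The profile equation and its amplitude}\label{profile}
In this section we also allow $\eps=0$, with $r=x$, $f=1/x$ and $L=\infty$. This is the case of $\RR^2\times\RR^{m+1}$. Primes denote derivatives in $x$. For a graph $y(x)$, the equation $\cH_0=m$ reads
\begin{equation}\label{ode}
y''=(1+y'^2)\Big(\frac my-m\sqrt{1+y'^2}-fy'\Big).
\end{equation}
Along every profile with $\cH_0=m$,
\begin{equation}\label{energy}
E=y^m\cos\theta-\frac m{m+1}y^{m+1}\qquad\text{satisfies}\qquad \dot E=fy^m\sin^2\theta .
\end{equation}
For $E_0>0$, the set $\{E\geq E_0\}$ is compact in the half-plane $\{(y,y'):y>0\}$. The only critical point of $E$ is its nondegenerate maximum at $(1,0)$. Thus, for $\eps=0$, a solution with $E>0$ at one point continues as a positive graph for all larger $x$. We call such a solution \emph{trapped}.

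For $\eps=0$, $s>0$ and $0<t\leq1$, the \emph{neck solution} with parameters $(s,t)$ is the solution of \eqref{ode} on $[s,\infty)$ with $y(s)=t$ and $y'(s)=0$. It is trapped. We also need solutions that start on the axes.

\begin{lemma}\label{initial}
The equation $\cH_0=m$ has the following solutions, which depend real analytically on their parameters and on small $\eps$.
\begin{enumerate}
\item[(a)] For $Y>0$, a \emph{cap solution} starting at $(0,Y)$. Near that point $y$ is an even analytic function of $x$, and $y''(0)=m(1-Y)/(2Y)$.
\item[(b)] For $R>0$, a \emph{rim solution} starting at $(R,0)$. Near that point $x=R+\frac{m+f(R)}{2(m+1)}y^2+\cdots$ is an even analytic function of $y$. For $\eps=0$ it is trapped.
\end{enumerate}
Moreover, for $\eps=0$ and $(s,t)\to(R,0)$, the neck solution converges to the rim solution in $C^1_{\rm loc}(R,\infty)$.
\end{lemma}
\begin{proof}
The cap solves
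\[
\sin\theta=\frac m{r}\int_0^x\Big(\frac{\cos\theta}y-1\Big)r\,dx,\qquad y=Y+\int_0^x\tan\theta\,dx .
\]
On the ascending arc that leaves a neck, use $y$ as the variable and put $k=\cos\theta$. Then
\begin{equation}\label{integral}
k=\frac{t^m}{y^m}+\frac1{y^m}\int_t^y\big(m+f(x)\sqrt{1-k^2}\big)\eta^m\,d\eta,\qquad x=s+\int_t^y\frac{k\,d\eta}{\sqrt{1-k^2}} .
\end{equation}
The rim solves \eqref{integral} with $(s,t)=(R,0)$. The cap and rim systems are contractions on short real intervals and on small complex discs. This gives existence, uniqueness, analyticity, evenness and the stated coefficients. By \eqref{energy}, $E>0$ on the rim as soon as $y>0$.

For the last assertion, let $s\geq R/2$ and $C=m+2/R$. By \eqref{integral}, $0<k\leq t/y+C(y-t)$. So $1-k\geq(y-t)/(2y)$ for $y\leq1/(2C)$. The arc therefore ascends up to the height $1/(2C)$, and $0\leq x-s\leq3y$ along it. Every subsequential limit as $(s,t)\to(R,0)$ solves the rim system. Uniqueness and continuous dependence finish the proof.
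\end{proof}

\begin{lemma}\label{normal}
There is $x_0$ such that, for small $\eps\geq0$ and $x_0\leq x\leq L+1$, there is a real-analytic coordinate
\begin{equation}\label{zeta}
\zeta=y-1+\frac{iy'}\omega+O\big(|\zeta|^2+|f||\zeta|\big)
\end{equation}
on a fixed neighborhood of $(y,y')=(1,0)$ in which \eqref{ode} becomes
\begin{equation}\label{nf}
\zeta'=-i\Omega(|\zeta|^2)\zeta-\frac f2\zeta+O\Big(\frac{|\zeta|^2}x+\frac{|\zeta|}{x^2}\Big).
\end{equation}
Here $\Omega(u)=\omega+\beta u+O(u^2)$ is real, and
\begin{equation}\label{beta}
\beta=-\frac{\omega\,(m^2-8m+1)}{24}\neq0 .
\end{equation}
The estimates are uniform in $\eps$. They remain valid when $\zeta$ and $\bar\zeta$ are treated as independent complex variables.
\end{lemma}
\begin{proof}
For $f=0$ the energy $E$ is conserved, so all orbits near $(1,0)$ are closed. By Poincar\'e's center theorem \cite{SM}, an analytic planar field with eigenvalues $\pm i\omega\neq0$ and closed nearby orbits is analytically conjugate to a field $\zeta'=-i\Omega(|\zeta|^2)\zeta$. We take the conjugacy with linear part $y-1+iy'/\omega$.

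To find $\beta$, put $\eta=y-1$ and $\tau=\omega x$. Up to terms of order four,
\[
\eta_{\tau\tau}+\eta=\eta^2-\frac m2\eta_\tau^2-\eta^3-m\eta\eta_\tau^2 .
\]
A periodic solution has the form $\eta=a\cos\Omega x+a^2(b_0+b_2\cos2\Omega x)+O(a^3)$. The terms of order $a^2$ give $b_0=(2-m)/4$ and $b_2=-(m+2)/12$. The coefficient of $\cos\Omega x$ then gives
\[
1-\frac{\Omega^2}{\omega^2}=\Big(2b_0+(1-m)b_2-\frac{3+m}4\Big)a^2+o(a^2)=\frac{m^2-8m+1}{12}\,a^2+o(a^2).
\]
This proves \eqref{beta}, since the roots $4\pm\sqrt{15}$ are not integers.

In this coordinate, the term of \eqref{ode} containing $f$ contributes $-\frac f2(\zeta-\bar\zeta)+fO(|\zeta|^2)$. Replacing $\zeta$ by $\zeta+\frac{if}{4\omega}\bar\zeta$ removes the term $\frac f2\bar\zeta$. Since $|f|\leq2/x$ and $|f'|\leq4/x^2$, we obtain \eqref{nf}.
\end{proof}

We now factor out the decay and the rotation. Put $\ell(x)=\log\big(\frac2\eps\tan\frac{\eps x}2\big)$, and $\ell=\log x$ if $\eps=0$. Then $\ell'=1/r$ and $\ell=\log x+O(1)$. Define
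\begin{equation}\label{xi}
z=\sqrt r\,e^{i\omega x}\zeta,\qquad \xi=e^{i\beta|z|^2\ell}z .
\end{equation}
For bounded $z$, equation \eqref{nf} gives
\begin{equation}\label{zeq}
z'=-\frac{i\beta}r|z|^2z+\mathcal R,\qquad \mathcal R=O(x^{-3/2}).
\end{equation}
In particular $z'=O(1/x)$ and $(|z|^2)'=O(x^{-3/2})$. Moreover,
\[
\xi'=e^{i\beta z\bar z\ell}\big[\mathcal R+i\beta\ell z(\bar z\mathcal R+z\overline{\mathcal R})\big].
\]
Fix $K$, and complexify the disc $\{|\xi|\leq K+1\}\subset\RR^2$ to a neighborhood on which $|\im(\beta\xi\bar\xi)|\leq\gamma=1/40$. There the exponential, $z$ and $\bar z$ are $O(x^\gamma)$, and $\mathcal R=O(x^{5\gamma-3/2})$. So $\xi'=O(x^{8\gamma-3/2}\log x)=O(x^{-5/4})$ on a complex neighborhood independent of $x$ and $\eps$. Consequently, for $x_1$ large in terms of $K$ and $x_1\leq x_2\leq L+1$,
\begin{equation}\label{flow}
\text{the map }\xi(x_1)\mapsto\xi(x_2)\text{ equals }\operatorname{id}+O(x_1^{-1/4})
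\end{equation}
on a fixed complex neighborhood of $\{|\xi|\leq K\}$, and hence in $C^1$ on that disc.

\begin{proposition}\label{amplitude}
Let $\eps=0$. For every trapped solution, the limit $\xi_\infty=\lim_{x\to\infty}\xi(x)$ exists. As a function of the Cauchy data at a point where $E>0$, it is a real-analytic local diffeomorphism. There are $c,x_0>0$ such that the \emph{amplitude} $\cA=|\xi_\infty|^2$ satisfies
\begin{equation}\label{lower}
\cA\geq c\,x\,\min\big\{1,\ (y(x)-1)^2+y'(x)^2\big\}
\end{equation}
at every $x\geq x_0$ where $E>0$. In particular, $\cA=0$ only for $y\equiv1$.
\end{proposition}
\begin{proof}
Suppose that $E$ increases to a limit smaller than its maximum. On each distant unit interval the solution is then close to a nonconstant orbit of the equation with $f=0$, taken from a compact family. By \eqref{energy}, $E$ gains at least $c/x$ on that interval. This is impossible, so $(y,y')\to(1,0)$.

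Choose $\rho_0$ small and enlarge $x_0$. If $0<|\zeta(x_1)|\leq\rho_0$ with $x_1\geq x_0$, then \eqref{nf} gives, for $x\geq x_1$,
\[
(\log|\zeta|)'=-\frac1{2x}+O\Big(\frac{|\zeta|}x+\frac1{x^2}\Big)\leq-\frac1{4x}.
\]
Thus $|\zeta|\leq\rho_0(x_1/x)^{1/4}$, and the error term has uniformly bounded integral. It follows that
\[
C^{-1}x_1|\zeta(x_1)|^2\leq|z(x)|^2\leq Cx_1|\zeta(x_1)|^2\qquad(x\geq x_1).
\]
So $\xi$ is bounded. By \eqref{flow} it converges, and the limit is an analytic local diffeomorphism of the data. To obtain \eqref{lower}, apply the last display at the first point $x_1\geq x$ where $|\zeta|\leq\rho_0$.
\end{proof}

\section{Comparison of caps and rims}\label{overlap-section}
Throughout this section $\eps=0$. Call $Y$ \emph{admissible} if the cap solution is a positive graph on an interval $[0,x_1]$ with $E(x_1)>0$. This is an open condition, and it holds for $Y=1$. It fails for $Y=(m+2)/m$, since that profile is the circle $x^2+y^2=Y^2$, on which $E<0$. Let $Y_*\in(1,3]$ be the first inadmissible value above $1$.

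Write $\Acap(Y)$, $\Arim(R)$ and $\cA(s,t)$ for the amplitudes of the cap, rim and neck solutions. The first two are real analytic on $(1,Y_*)$ and $(0,\infty)$, respectively. By continuity and \eqref{lower},
\begin{equation}\label{limits}
\lim_{Y\to1}\Acap(Y)=0,\qquad \lim_{R\to\infty}\Arim(R)=\infty .
\end{equation}
By Lemma \ref{initial}, $\cA$ extends continuously to the strip $(0,\infty)\times[0,1]$, with $\cA(s,0)=\Arim(s)$ and $\cA(s,1)=0$.

\begin{proposition}\label{overlap}
One has $\sup_{1<Y<Y_*}\Acap(Y)>\inf_{R>0}\Arim(R)$.
\end{proposition}

The proof uses two lemmas. The first shows that the caps trace a path across the strip. The second restricts the direction of the level curves of $\cA$.

\begin{lemma}\label{necks}
For $1<Y<Y_*$, the first positive critical point $s(Y)$ of the cap is a nondegenerate minimum, with value $t(Y)\in(0,1)$. Both functions are continuous, $s(Y)$ stays in a compact subset of $(0,\infty)$, and
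\[
\lim_{Y\to1}t(Y)=1,\qquad \lim_{Y\to Y_*}t(Y)=0 .
\]
\end{lemma}
\begin{proof}
The cap decreases at first, and it oscillates because $\xi_\infty\neq0$. At its first positive critical point, $0\leq y''=m(1/y-1)$, and $y=1$ is excluded by uniqueness. This gives nondegeneracy and continuity. The function $y'(x)/(x(Y-1))$ is analytic near $\{0\}\times[1,3]$ and negative at $x=0$. So $s(Y)$ has a positive lower bound.

For the upper bound, work on $(0,s(Y))$ and put
\[
u=-\sin\theta\in(0,1),\qquad q=\frac{\cos\theta}y=\frac m{m+1}+\frac E{y^{m+1}} .
\]
Then $(xu)'=mx(1-q)$. Suppose $s(Y)>8$. If $E/y^{m+1}\leq\frac1{2(m+1)}$ on $(0,8]$, integration gives $u(8)\geq1$, which is impossible. Hence $E/y^{m+1}>\frac1{2(m+1)}$ at some $x\leq8$. This inequality persists up to $s(Y)$, because $E$ increases and $y$ decreases. Since $y\leq3$ and $-y'\geq u$, we get $q'\geq u/6$ on $[8,s(Y))$. Therefore the positive function $U=\sqrt x\,u$ satisfies
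\[
U''=-m\sqrt x\,q'+\frac{3U}{4x^2}\leq-\frac U9
\]
on that interval. Sturm comparison gives $s(Y)\leq8+3\pi$. Continuous dependence now shows that $t(Y)\to1$ as $Y\to1$.

Finally, suppose that $t(Y_j)\geq\delta>0$ for a sequence $Y_j\to Y_*$. The descending arcs have bounded length. A subsequence converges to an initial arc of the cap with parameter $Y_*$. This arc has $-\pi/2\leq\theta\leq0$ and ends with $\theta=0$ and $\delta\leq y\leq1$, where $E>0$. If $\theta=-\pi/2$ at some point, then $\dot\theta=0$ there, and \eqref{mean} gives $x=1/m$. By uniqueness the profile would be the vertical line $x=1/m$, which is false. So $Y_*$ is admissible, a contradiction.
\end{proof}

\begin{lemma}\label{tilt}
The function $\cA$ has no critical point in $(0,\infty)\times(0,1)$. There is a smooth nowhere vanishing vector field $V$ tangent to its level curves, with a continuous argument $\Theta$ measured from the positive $s$-axis, such that:
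\begin{enumerate}
\item[(a)] $\Theta>\pi$ everywhere;
\item[(b)] for each $a>0$, one has $\Theta<3\pi/2$ at all points of $\{\cA=a\}$ with $s$ sufficiently large.
\end{enumerate}
\end{lemma}
\begin{proof}
A variation $(\delta s,\delta t)$ of the neck produces a solution $v$ of the linearization of \eqref{ode} with
\begin{equation}\label{variation}
v(s)=\delta t,\qquad v'(s)=-y''(s)\,\delta s,\qquad\text{where } y''(s)>0 .
\end{equation}
By Proposition \ref{amplitude}, $(s,t)\mapsto\xi_\infty$ is thus a local diffeomorphism into $\CC\setminus\{0\}$. So $\cA$ has no critical point. Define $V$ by $d\xi_\infty(V)=-i\omega\xi_\infty$. It is tangent to the level curves. Let $v$ be the corresponding linearized solution.

We compare $v$ with $\phi=y'$. Equation \eqref{ode} is the Euler--Lagrange equation of $x\big(y^m\sqrt{1+y'^2}-\frac m{m+1}y^{m+1}\big)$. Linearizing it, and differentiating it in $x$, we obtain
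\begin{equation}\label{sturm}
(pv')'+bv=0,\qquad (p\phi')'+b\phi=\frac{y^m\cos\theta}x\,\phi,\qquad p=xy^m\cos^3\theta,
\end{equation}
with the same coefficient $b$ in both equations.

By \eqref{flow}, the variation of $\xi(x)$ along $V$ is $-i\omega\xi(x)+O(x^{-1/4})$. The map $\xi\mapsto z$ commutes with rotations and has derivative $O(\log x)$. So the variation of $z$ is $-i\omega z+o(1)$. Together with \eqref{zeta} and \eqref{ode}, this gives
\begin{equation}\label{asymptotic}
v+\frac{iv'}\omega=-i\omega\zeta\,(1+o(1)),\qquad \phi+\frac{i\phi'}\omega=-i\omega\zeta\,(1+o(1))
\end{equation}
as $x\to\infty$, $x\geq s$. By \eqref{lower}, these estimates are uniform over all neck solutions whose amplitude lies in a fixed compact subset of $(0,\infty)$.

Introduce Pr\"ufer angles, so that $(v,v')$ is a positive multiple of $(\sin\vartheta_v,\cos\vartheta_v)$, and likewise for $\phi$. Since $\phi(s)=0<\phi'(s)$, we can normalize them by
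\[
\vartheta_\phi(s)=0,\qquad \lim_{x\to\infty}(\vartheta_v-\vartheta_\phi)=0 .
\]
By the uniformity in \eqref{asymptotic}, the number $\vartheta_v(s)$ depends continuously on $(s,t)$. For the same reason it tends to $0$ as $s\to\infty$ on each level set $\{\cA=a\}$.

We claim that $\vartheta_v(s)<0$. The Wronskian $W=p(v\phi'-v'\phi)$ is a positive multiple of $\sin(\vartheta_v-\vartheta_\phi)$. By \eqref{sturm} and \eqref{asymptotic}, $W\to0$ and
\[
W'=\frac{y^m\cos\theta}x\,v\phi=\frac{\omega^2\cA\sin^2(\omega x-\arg z)+o(1)}{x^2}.
\]
Since $(\arg z)'=O(1/x)$, integration gives $W=-(\omega^2\cA/2+o(1))/x$. Hence $\vartheta_v<\vartheta_\phi$ for large $x$. On the other hand, if $\vartheta_v(s)\geq\vartheta_\phi(s)$, Sturm comparison in \eqref{sturm} would give $\vartheta_v\geq\vartheta_\phi$ on all of $[s,\infty)$. This proves the claim.

By \eqref{variation}, $V$ is a positive multiple of $\big({-\cos\vartheta_v(s)}/y''(s),\ \sin\vartheta_v(s)\big)$. Let $\Theta$ be the argument of $V$ that differs from $\pi-\vartheta_v(s)$ by less than $\pi/2$. These two angles lie in the same quadrant, and they agree whenever one of them is a multiple of $\pi/2$. Both (a) and (b) follow.
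\end{proof}

\begin{proof}[Proof of Proposition \ref{overlap}]
Suppose that $\Acap\leq a_*:=\inf\Arim$ on $(1,Y_*)$. Then $a_*>0$.

\emph{Step 1: a path of small amplitude.} The function $\Arim$ is analytic and, by \eqref{limits}, nonconstant. So there is $s_-\in(0,\inf_Ys(Y))$ with $\Arim(s_-)>a_*$. Choose $t_0>0$ such that
\begin{equation}\label{left}
\cA(s_-,t)>a_*\qquad(0\leq t\leq t_0).
\end{equation}
Beyond its first minimum, a cap is a neck solution. Hence $\cA(s(Y),t(Y))=\Acap(Y)\leq a_*$. By Lemma \ref{necks}, a short vertical segment followed by an arc of $Y\mapsto(s(Y),t(Y))$ gives a compact path $\mathcal P\subset\{s>s_-\}$ on which $\cA\leq a_*$. It joins the edge $t=1$ to a point with $0<t<t_0$. Since $\cA$ has no critical point in the open strip, a small deformation of $\mathcal P$ along $-\nabla\cA$ makes the inequality strict. Fix $a$ with $\max_{\mathcal P}\cA<a<a_*$.

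\emph{Step 2: a level curve with a lowest point.} Choose $s_+$ so large that $\mathcal P\subset\{s<s_+\}$ and Lemma \ref{tilt}(b) holds for $s\geq s_+$. Since $\cA(s_+,1)=0$ and $\cA(s_+,0)\geq a_*$, the level set $\{\cA=a\}$ meets the line $s=s_+$. Follow $V$ from such a point.

The resulting curve enters $\{s<s_+\}$. It never returns to $s=s_+$, because $V$ points to the left at all points of the level set on that line. In particular it is not periodic. Being part of a regular level set, it therefore leaves every compact subset of the open strip. The level set does not meet the edges $t=0$ and $t=1$, so the curve reaches $s=s_-$. Up to the first such time it is a simple arc $\Gamma:[0,1]\to[s_-,s_+]\times(0,1)$, which meets the vertical sides only at its endpoints.

The path $\mathcal P$, followed by the vertical segment from its endpoint down to $t=0$, joins the top and the bottom of this rectangle. So it meets $\Gamma$. Since $\mathcal P$ itself is disjoint from $\Gamma$, some point of $\Gamma$ has $t<t_0$. By \eqref{left}, $\Gamma(1)$ has $t>t_0$. By Lemma \ref{tilt}, $\Gamma$ starts strictly downward. Thus $t$ attains its minimum on $\Gamma$ at some $\tau_*\in(0,1)$.

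\emph{Step 3: the tangent angle at the lowest point.} We use the secant homotopy from Hopf's proof of the theorem of turning tangents. On the triangle $0\leq\tau_1\leq\tau_2\leq1$, let $\Psi(\tau_1,\tau_2)$ be the continuous argument of $\Gamma(\tau_2)-\Gamma(\tau_1)$ that extends $\Psi(\tau,\tau)=\Theta(\Gamma(\tau))$.

All secants starting at $\Gamma(0)$, and all those ending at $\Gamma(1)$, point strictly to the left. Since $\Psi(0,0)\in(\pi,3\pi/2)$, continuity along two sides of the triangle gives
\[
\Psi(0,\tau_*),\ \Psi(\tau_*,1)\in(\pi/2,3\pi/2).
\]
Secants ending at $\Gamma(\tau_*)$ point weakly downward, so $\Psi(\tau,\tau_*)\in[\pi,2\pi]$ for all $\tau\leq\tau_*$. Secants starting there point weakly upward, so $\Psi(\tau_*,\tau)\in[0,\pi]$ for all $\tau\geq\tau_*$. Hence $\Theta(\Gamma(\tau_*))=\pi$. This contradicts Lemma \ref{tilt}(a).
\end{proof}

\section{Reduction to a matching problem}\label{perturbation}
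By Proposition \ref{overlap} and \eqref{limits}, the ranges of $\Acap$ and $\Arim$ share an open interval. By Sard's theorem they have a common regular value $a_0=\Acap(Y_0)=\Arim(R_0)>0$. We use $a_1=\Acap(Y)$ and $a_2=\Arim(R)$ as coordinates near $(Y_0,R_0)$, and fix a small square
\[
\mathcal D=\{|a_1-a_2|\leq d,\ \ |a_1+a_2-2a_0|\leq d\}.
\]
From now on $\eps>0$ is small, and all estimates are uniform on $\mathcal D$.

\subsection*{The approximate spheres}
Let $y_1$ and $y_2$ be the cap and the rim with parameters $Y$ and $R$, for this value of $\eps$. On bounded intervals they converge to the Euclidean solutions as $\eps\to0$. Beyond a fixed large point $x_*$, \eqref{flow} applies. So both extend as graphs up to $x=L+1$, with $y<4$ and $z$ bounded.

Let $\xi_j$ and $\zeta_j$ be the values of $\xi$ and $\zeta$ for $y_j$ at $x=L$. By \eqref{flow}, $\xi_j$ converges uniformly on $\mathcal D$ to the corresponding $\xi_\infty$. Since $r(L)=1/\eps$ and $\ell(L)=\Lambda$, we have
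\begin{equation}\label{equator}
|\xi_j|^2=a_j+o(1),\qquad \zeta_j=\sqrt\eps\,\xi_j\,e^{-i(\omega L+\beta\Lambda|\xi_j|^2)} .
\end{equation}

We join $y_1(x)$ to $y_2(2L-x)$ across $[L-1,L+1]$. Let $\chi$ be a fixed smooth function of $x-L$, equal to $1$ for $x\leq L-\frac12$ and to $0$ for $x\geq L+\frac12$. For $\lambda\in\CC$ put
\[
Z[\lambda]=\Big(\frac{d^2}{dx^2}+m\Big)\Big(\chi\re\big(\lambda e^{-i\omega(x-L)}\big)\Big).
\]
This function is supported in $|x-L|\leq\frac12$. Solve $\cH_0=m-Z[\lambda]$ on $[L-1,L+1]$ with the Cauchy data of $y_1$ at $L-1$. If we neglect $f=O(\eps^2)$ and quadratic terms, the solution is
\[
y-1=\re\Big(\big(\zeta_1-(1-\chi)\lambda\big)e^{-i\omega(x-L)}\Big),
\]
whereas $y_2(2L-x)-1=\re\big(\bar\zeta_2e^{-i\omega(x-L)}\big)$ to the same accuracy. By the implicit function theorem, the Cauchy data agree at $L+1$ for a unique small value
\begin{equation}\label{lambda0}
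\lambda_0=\zeta_1-\bar\zeta_2+O(\eps),
\end{equation}
which depends continuously on the parameters. We obtain a smooth profile from $(0,Y)$ to $(2L-R,0)$. Let $\Sigma\subset\mathcal U$ be its preimage. It has $\cH_0=m-Z[\lambda_0]$, with $\lambda_0=O(\sqrt\eps)$.

By Lemma \ref{initial}, $y^2$ is a smooth function on the disc $\{x\leq2L-R\}\subset S$. It is positive inside and vanishes to first order on the boundary. Identify this disc with $\{|p|\leq1\}\subset\RR^2$, and trivialize the normal bundle orthogonally over it. Then $y^2=\kappa(p)^2(1-|p|^2)$ with $\kappa$ smooth and positive. The map $(p,v)\mapsto(p,v/\kappa(p))$ takes $\Sigma$ to the unit sphere of $\RR^{n+1}$. So $\Sigma$ is an embedded sphere bounding a ball.

Put $\varrho=1+r(x)$. The two ends of the profile vary in compact families. Between them, $y-1$ and all its derivatives are $O(\varrho^{-1/2})$. Hence $\Sigma$ has uniformly bounded geometry and a tubular neighborhood of uniform width.

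\subsection*{The linear problem}
Fix $\alpha\in(0,1)$, and let $\|\cdot\|_{k,\alpha}$ be the H\"older norms on $\Sigma$ defined by $g_0$. For a $G$-invariant function $F$, let $\langle F\rangle$ be its average over the fibers $\SSS^m$. It is a function of $\varsigma$. Put
\[
\|F\|_*=\|F\|_{0,\alpha}+\int|\langle F\rangle|\,d\varsigma\leq C\eps^{-1}\|F\|_{0,\alpha}.
\]

\begin{lemma}\label{linear}
There is a linear map $F\mapsto(w,\lambda)$, defined on $G$-invariant functions in $C^{0,\alpha}(\Sigma)$, such that $w$ is $G$-invariant and
\[
Jw=F+Z[\lambda],\qquad \|w\|_{2,\alpha}+|\lambda|\leq C\Lambda^2\|F\|_* .
\]
\end{lemma}
\begin{proof}
The operator $J$ is self-adjoint and preserves the functions of $\varsigma$. On $G$-invariant functions it therefore commutes with fiber averaging. We treat $\langle F\rangle$ and $F-\langle F\rangle$ separately. By Schauder estimates, it suffices to bound $\sup|w|$ and $|\lambda|$.

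\emph{Step 1: functions of $\varsigma$.} Here $Jw=F$ is an ordinary differential equation. Near each end of the profile it has the form $(ry^m\dot w)^{\displaystyle\cdot}=ry^m(F-Pw)$. Solve it from each end with $w=\dot w=0$. Up to the fixed distance $x_*$ from the poles, $|w|+|\dot w|\leq C\sup|F|$.

The homogeneous solutions are $w=v\cos\theta$, where $v$ solves the linearization of \eqref{ode}. The map $z\mapsto\xi$ and its inverse have derivative $O(\Lambda)$. By \eqref{xi} and \eqref{flow}, the linearized flow from $x_1$ to $x_2$ therefore has norm at most
\[
C\Lambda^2\sqrt{r(x_1)/r(x_2)}\leq C\Lambda^2\qquad(x_*\leq x_1\leq x_2\leq L-1).
\]
This holds on both halves, with $x$ measured from the respective pole. On $[L-1,L+1]$ the coefficients are bounded. Duhamel's formula now bounds both solutions, and their derivatives, by $C\Lambda^2\|F\|_*$ up to $x=L+1$.

Add to the northern solution the solution of $Jw=Z[\lambda]$ that vanishes for $x\leq L-1$. On $[L-1,L+1]$, the operator $J$ converges to $d^2/dx^2+m$. Thus the map from $\lambda$ to the Cauchy data of this correction at $L+1$ is uniformly invertible. A unique $\lambda=O(\Lambda^2\|F\|_*)$ makes the northern and southern solutions join in $C^1$.

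\emph{Step 2: functions with zero fiber average.} Let $u$ be Lipschitz and $G$-invariant, with $\langle u\rangle=0$. On each fiber it is orthogonal to the spherical harmonics of degrees $0$ and $1$. Hence
\[
\int_\Sigma|\nabla u|^2\geq\int_\Sigma\Big(\dot u^2+\frac{2(m+1)}{y^2}u^2\Big),
\]
where $\dot u$ is the derivative along $\nabla\varsigma$.

The function $\psi=\cos\theta$ is positive, except on the circle $y=0$, where it vanishes to first order. By \eqref{translation}, $J\psi=\big(m/y^2+O(\sqrt\eps)\big)\psi$. Integrating the divergence of $u^2\nabla\log\psi$ gives
\[
\int_\Sigma\Big(\dot u^2-Pu^2+\frac{J\psi}\psi u^2\Big)=\int_\Sigma\Big(\dot u-\frac{\dot\psi}\psi u\Big)^2\geq0 .
\]
There is no boundary term at $y=0$, because $u=O(y)$ there. Since $y<4$, the two inequalities yield
\begin{equation}\label{coercive}
\int_\Sigma\big(|\nabla u|^2-Pu^2\big)\geq\int_\Sigma\Big(\frac{m+2}{y^2}-C\sqrt\eps\Big)u^2\geq\frac18\int_\Sigma u^2 .
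\end{equation}
Thus, if $\langle F\rangle=0$, the equation $Jw=F$ has a unique $G$-invariant solution with $\langle w\rangle=0$.

Fix a point of $\Sigma$ with parameter $\varsigma_0$, and put $\mu=e^{-|\varsigma-\varsigma_0|/4}$. For $u=\mu w$, the left side of \eqref{coercive} equals $-\int\mu^2wF+\frac1{16}\int u^2$. Since $\varrho$ is Lipschitz, we obtain
\[
\int_\Sigma\mu^2w^2\leq C\int_\Sigma\mu^2F^2\leq C\varrho(\varsigma_0)\sup F^2 .
\]
The unit ball about the chosen point has at least $\varrho(\varsigma_0)/C$ pairwise disjoint images under the rotations $\varphi_\tau$. By invariance, the integral of $w^2$ over this ball is at most $C\sup F^2$. Interior elliptic estimates give $\sup|w|\leq C\sup|F|$.
\end{proof}

\subsection*{The nonlinear problem}
For small $w$, let $\Sigma_w$ be the normal graph of $w$ over $\Sigma$ with respect to $g_0$. Let $\cH_g(w)$ be its mean curvature in the metric $g$, regarded as a function on $\Sigma$.

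\begin{proposition}\label{reduction}
For small $\eps$ and each parameter in $\mathcal D$, there are a $G$-invariant function $w$ with $\|w\|_{2,\alpha}\leq\eps^{5/4}$ and a number $\hat\lambda\in\CC$ such that
\begin{equation}\label{reduced}
\cH_g(w)=m-Z[\hat\lambda],\qquad \hat\lambda=\zeta_1-\bar\zeta_2+O(\eps).
\end{equation}
The number $\hat\lambda$ depends continuously on the parameter.
\end{proposition}
\begin{proof}
Write $\cH_g(w)=\cH_0+e-Jw+Q(w)$, where $e=\cH_g(0)-\cH_0$. Then $Q(0)=0$. By Lemma \ref{metric} and bounded geometry, $\|e\|_{0,\alpha}\leq C\eps^2$ and
\[
\|Q(w)-Q(\tilde w)\|_{0,\alpha}\leq C\big(\eps^2+\|w\|_{2,\alpha}+\|\tilde w\|_{2,\alpha}\big)\|w-\tilde w\|_{2,\alpha}.
\]
The difference of the mean curvatures for $g$ and $g_0$ is a function of the two-jet of the hypersurface, with Lipschitz constant $O(\eps^2)$. On the tube $y=1$ it is $O(\eps^3)$. Away from its ends, $\Sigma$ is $O(\varrho^{-1/2})$-close to this tube in $C^2$. Hence $|e|\leq C\eps^2\varrho^{-1/2}$ everywhere, and $\|e\|_*\leq C\eps^{3/2}$.

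Send $w$ to the function given by Lemma \ref{linear} for $F=e+Q(w)$. The image of $0$ has norm at most $C\Lambda^2\eps^{3/2}$. On the ball $\|w\|_{2,\alpha}\leq\eps^{5/4}$, the Lipschitz constant is at most $C\Lambda^2\eps^{1/4}$. So the map is a contraction of this ball. Its fixed point satisfies
\[
Jw=e+Q(w)+Z[\lambda],\qquad |\lambda|\leq C\Lambda^2\eps^{3/2}.
\]
By \eqref{lambda0}, $\hat\lambda=\lambda_0+\lambda$ satisfies \eqref{reduced}. For fixed $\eps$, the hypersurface $\Sigma$ and the operator of Lemma \ref{linear} depend continuously on the parameter. Hence so does the fixed point.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main-local}]
If $\hat\lambda=0$, then $\Sigma_w$ has mean curvature $m$ for $g$, and it is smooth by elliptic regularity. Its image in $M$ is an embedded sphere of normalized mean curvature $h$. The remaining geometric assertions follow from the description of $\Sigma$ and the bound on $w$. We must find and count the zeros of $\hat\lambda$.

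\emph{Step 1: existence.} By \eqref{equator} and \eqref{reduced}, we can write $\hat\lambda=\zeta_1e^{\mathcal E}-\bar\zeta_2$, where $\mathcal E=O(\sqrt\eps)$ is continuous on $\mathcal D$. Choose continuous arguments of $\xi_1$ and $\xi_2$ on $\mathcal D$. They can be taken bounded independently of $\eps$, because the $\xi_j$ converge uniformly to nonvanishing functions. Put
\begin{align*}
\Phi_1&=\log|\xi_1|-\log|\xi_2|+\re\mathcal E,\\
\Phi_2&=2\omega L+\beta\Lambda\big(|\xi_1|^2+|\xi_2|^2\big)-\arg\xi_1-\arg\xi_2-\im\mathcal E .
\end{align*}
Then $\hat\lambda=0$ if and only if $\Phi_1=0$ and $\Phi_2\in2\pi\mathbb Z$. By \eqref{equator},
\[
\Phi_1=\frac12\log\frac{a_1}{a_2}+o(1),\qquad \Phi_2=2\omega L+\beta\Lambda\big(a_1+a_2+o(1)\big).
\]
Let $k$ be any integer with
\begin{equation}\label{krange}
|2\pi k-2\omega L-2a_0\beta\Lambda|\leq\tfrac12d|\beta|\Lambda .
\end{equation}
For all small $\eps$, the function $\Phi_1$ has opposite signs on the sides $a_1-a_2=\pm d$ of $\mathcal D$. The function $\Phi_2-2\pi k$ has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero. It gives an embedded CMC sphere $\Sigma^{(k)}$. Since $\beta\neq0$, at least $c\Lambda$ integers satisfy \eqref{krange}.

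\emph{Step 2: noncongruence.} We recover $k$, up to a bounded error, from the congruence invariant
\[
\mathcal I=\int_{\Sigma^{(k)}}\big(|A|^2-m\big)^2,
\]
computed in the metric $g$. Use a normal frame that is parallel along the geodesics issuing from a point of $S$. In it, $g$ differs from the product metric by $O(\eps^2)$ on regions of unit size. In the product metric, the principal curvatures of $\Sigma$ are $-\dot\theta$, $-f\sin\theta$, and $\cos\theta/y$ with multiplicity $m$. So on either half, with $x\in[x_*,L-1]$ measured from its pole,
\[
|A|^2-m=-2m\re\zeta+O(1/x)
\]
on $\Sigma^{(k)}$. The volume over $dx$ is $2\pi|\SSS^m|\,r\,\big(1+O(x^{-1/2})\big)dx$. The two ends contribute $O(1)$ to $\mathcal I$. So does the equatorial band, where the volume is $O(1/\eps)$ and the integrand is $O(\eps)$.

Now $2r(\re\zeta)^2=|z|^2+\re(z^2e^{-2i\omega x})$. By \eqref{zeq}, $|z|^2=|\xi_j|^2+O(x^{-1/2})$ on the $j$th half. Integration by parts shows that the oscillating term has integral $O(\log L)$. Therefore
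\[
\mathcal I=4\pi m^2|\SSS^m|\,L\,\big(|\xi_1|^2+|\xi_2|^2\big)+O(\sqrt L).
\]
If $\Sigma^{(k)}$ and $\Sigma^{(k')}$ are congruent, their values of $|\xi_1|^2+|\xi_2|^2$ differ by $O(\sqrt\eps)$. The definition of $\Phi_2$ then gives $|k-k'|\leq C(1+\Lambda\sqrt\eps)\leq C'$. Thus the spheres $\Sigma^{(k)}$ represent at least $c'\Lambda$ congruence classes. Since $\Lambda=\log h+O(1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-product}]
Regard $\SSS^n$ as the unit sphere of $\RR^3\times\RR^{n-2}$, and put $\sigma(p,q,t)=(p,-q,-t)$. The fixed-point set of $\sigma$ is the great two-sphere $S=\{q=0,\ t=0\}$. The rotations of $\RR^3$ about an axis commute with $\sigma$. So Theorem \ref{main-local} applies. The extrinsic diameter of the resulting spheres tends to $\pi$ as $h\to\infty$. The rotational CMC sphere of mean curvature $h$ has diameter $O(1/h)$, by its explicit profile \cite[\S3]{ABR}. Hence none of our spheres is rotational.
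\end{proof}

\begin{proof}[Proof of Corollary \ref{tensor}]
The tensor of \cite{ABR} is
\[
\mathscr S=2h(A-h\operatorname{Id})-k(|T|^2)\Big(T\otimes T-\frac{|T|^2}n\operatorname{Id}\Big),
\]
where $T$ is the tangential part of the vertical unit field and $|k|<2$. So $|A|\leq Ch$ gives $|\mathscr S|\leq Ch^2$ on the spheres of Theorem \ref{main-product}. By \cite[Theorem 1]{ABR}, a connected, complete, two-sided CMC hypersurface of $\SSS^n\times\RR$ with $h>0$ and $\mathscr S\equiv0$ is a rotational sphere. Hence $\mathscr S\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-symmetric}]
Write $M=M_1\times M_2$, where $M_1$ is compact, irreducible and simply connected, and $M_2$ may be a point. Normalize the metric so that the maximal sectional curvature of $M_1$ is $1$. By a theorem of Helgason \cite{Helgason}, $M_1$ contains a totally geodesic sphere of curvature $1$ and dimension at least two. Let $S$ be a great two-sphere in it, placed in a slice of $M$. Fix $o\in S$ and an orthonormal basis $e_1,e_2$ of $T_oS$.

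Since $M$ is symmetric, the curvature endomorphism $B=R(e_1,e_2)$ lies in the isotropy algebra at $o$. So there is a one-parameter group of isometries $\varphi_\tau$ fixing $o$, with $d_o\varphi_\tau=e^{\tau B}$. The endomorphism $B$ preserves $T_oS$ and generates the unit-speed rotations of this plane. Hence $\varphi_\tau$ rotates $S$ about $o$.

Berger's inequality \cite{Karcher} states that $|\langle R(e_1,e_2)e_3,e_4\rangle|\leq\frac23(K_{\max}-K_{\min})$ for every orthonormal four-frame. The sectional curvatures of $M_1$ lie in $[0,1]$, and $B$ vanishes on the tangent space of $M_2$. Thus the eigenvalues of $B$ on the normal space of $S$ have the form $i\nu$ with $|\nu|\leq2/3$.

Let $s_o$ be the geodesic symmetry at $o$, and put $\sigma=s_o\circ\varphi_\pi$. It commutes with every $\varphi_\tau$. Its differential at $o$ is the identity on $T_oS$. On the normal space its eigenvalues are $-e^{i\pi\nu}\neq1$. The component through $o$ of the fixed-point set of $\sigma$ is therefore $S$, and Theorem \ref{main-local} applies.
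\end{proof}

\end{document}
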